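\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand\R{\mathbb R}
\newcommand\E{\mathcal E}
\newcommand\Rs{\mathcal R}
\newcommand\lm{\lambda}
\newcommand\Lm{\Lambda}
\newcommand\om{\omega}
\newcommand\f{\varphi}
\newcommand\eps{\varepsilon}
\newcommand\z{\zeta}
\newcommand\Lb{$\mathcal L$-basis}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\proof{\noindent{\sc Proof:}\quad}
\newcommand\qed{\hfill\rule{3mm}{3mm}\medskip}

\begin{document}
\begin{center}
{\LARGE\bf Riesz bases of exponential divided differences with arbitrary spectra and groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\centerline{Abstract}
\noindent
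We describe all Riesz bases of $L^2(0,T)$ formed by normalized divided differences of exponentials. S.~Avdonin and S.~Ivanov treated small groups of frequencies taken from a finite union of separated sets in a strip, and F.~Gaunard treated finite unions of Carleson sets. Here the frequencies are arbitrary complex numbers, and the groups may have any cardinality, diameter and order. We prove that the Carleson and Muckenhoupt conditions are necessary, and that the admissible groups are those for which an explicit triangular matrix is well conditioned. In a strip the last condition reduces to inequalities of Leja type. In general it cannot be read off from the moduli of the entries.
\end{quotation}

\section{Introduction}

Expansions in exponentials $e^{i\lm t}$, $\lm\in\Lm$, are a basic tool of spectral theory and of the moment method in control theory. The Riesz bases of this form in $L^2(0,T)$ were described by B.~Pavlov \cite{Pavlov} for $\Lm$ in a strip, in \cite{KNP} for $\Lm$ in a half-plane, and by A.~Minkin \cite{Minkin} with no restriction on $\Lm$. Another proof is due to Yu.~Lyubarskii and K.~Seip \cite{LS}. The answer involves a separation condition and the Muckenhoupt condition on a weight $w$,
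$$
\sup_I\ \frac1{|I|}\int_Iw\,dx\ \frac1{|I|}\int_I\frac{dx}w<\infty, \eqno(A_2)
$$
where $I$ runs over the intervals of $\R$.

If separation fails, one collects the frequencies into groups and replaces the exponentials of each group by their divided differences. This idea of D.~Ullrich \cite{Ullrich} led S.~Avdonin and S.~Ivanov to the following criterion \cite[Theorem 3(i)]{AI}.

\begin{theorem}\label{old}
Let $\Lm$ be a finite union of separated sets lying in a horizontal strip. Group its points according to the connected components of the union of the disks of a sufficiently small fixed radius centered on $\Lm$. The corresponding divided differences form a Riesz basis in $L^2(0,T)$ exactly when $\Lm$ is the zero sequence of an entire function $F$ of exponential type, with indicator diagram of width $T$, such that $|F(x+ih)|^2$ satisfies $(A_2)$ for some real $h$.
\end{theorem}

They also showed that if $\Lm$ is not a finite union of separated sets, then the construction fails for \emph{some} numbering of the points. Density conditions for the basis property in the span were found in \cite{BKL,AM}. The strongest extension of Theorem \ref{old} known to us is due to F.~Gaunard \cite{Gaunard}. He works in Paley--Wiener spaces with exponent $1<p<\infty$ and removes the strip. However, he assumes that in every half-plane $\Lm$ is a union of $N$ Carleson sets, and his groups are small clusters of bounded cardinality.

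In the present paper we drop all these hypotheses, which brings the theory of divided differences to the generality of Minkin's theorem. Theorem \ref{main} is a criterion for an arbitrary complex sequence, divided in an arbitrary way into ordered groups, finite or infinite. It implies that the Carleson and Muckenhoupt conditions are necessary for \emph{every} grouping and numbering, and so identifies all possible spectra (Theorem \ref{spectra}). Groups of unbounded cardinality do occur in Riesz bases, although never in a strip (Theorem \ref{signs} and Proposition \ref{strip}).

For exponentials the Carleson condition follows at once from uniform minimality. For differences of unbounded order we use instead the fact that differentiation is bidiagonal in the given basis. The entries of its resolvent are then reciprocals of polynomials, and we compare them at points of the two half-planes. A second argument shows that each group has zero density. This allows us to pass from the given groups to small clusters.

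\begin{remark}\rm
Traces of Hardy spaces on finite unions of Carleson sets were described by divided differences in \cite{Vasyunin,BNO,Hartmann}. Converse statements are known when the order of the differences is fixed in advance; see \cite{Vasyunin,MOO} and the last section of \cite{Gaunard}. The criterion for small clusters (Lemma \ref{muck} below) is essentially Gaunard's theorem. We include a proof, by the method of \cite{LS}, in order to cover multiple points and our normalization.
\end{remark}

\section{Main Results}

We fix $T>0$, write $\|\cdot\|$ for the norm of $L^2(0,T)$, and put
$$e_z(t)=e^{izt},\qquad d(z)=1+|\Im z|.$$
The signs $\prec,\succ,\asymp$ denote inequalities up to positive constants. A family $\{u_m\}$ is an \emph{\Lb{} with constant $K$} if $K^{-1}|c|\le\|\sum c_mu_m\|\le K|c|$, where $|c|$ is the $\ell^2$-norm.

\subsection{Divided differences}

The divided difference of an analytic function at points $\mu_1,\dots,\mu_s$, which may coincide, is
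$$f[\mu_1,\dots,\mu_s]=\frac1{2\pi i}\oint\frac{f(z)\,dz}{(z-\mu_1)\cdots(z-\mu_s)} .$$

\begin{definition}
A system of groups is a countable family of finite or infinite sequences $\Lm^{(p)}=(\lm_{1,p},\lm_{2,p},\dots)$ of complex numbers, each supplied with a number $a_p\in\{0,T\}$. Its spectrum $\Lm$ is the union of the groups, counted with multiplicity. Omitting the index $p$, we put
$$\om_n(z)=\prod_{j\le n}(z-\lm_j),\qquad
\f_n(t)=\frac1{2\pi i}\oint\frac{e^{iz(t-a)}}{\om_n(z)}\,dz .$$
We denote by $\E$ the family of the functions $\f_n/\|\f_n\|$ from all the groups.
\end{definition}

The choice $a_p=0$ gives the generalized divided differences of \cite{AI}. The choice $a_p=T$ gives their mirror images. These are natural in the lower half-plane, where exponentials concentrate near $t=T$. Other values of $a_p$ are not considered here.

\subsection{Splitting of the spectrum into clusters}\label{clusters}

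We use the Carleson condition in the form
\begin{equation}\label{C}
\sum_{\lm\in\Lm,\ |\lm-x|\le\rho}d(\lm)\le M\rho,\qquad x\in\R,\ \rho\ge1,
\end{equation}
with $M\ge1$. In a strip it means that $\Lm$ is a finite union of separated sets.

Suppose that (\ref{C}) holds. Then each disk $|z-z_0|<d(z_0)/2$ contains at most $3M$ points of $\Lm$. Fix $0<r\le c/M$, where $c$ is a small absolute constant. The \emph{clusters} are the connected components $G$ of the union of the disks $|z-\lm|<r\,d(\lm)$, $\lm\in\Lm$. Put $d_G=\inf_Gd$. Following a chain of disks, we see that $G$ contains at most $3M$ points of $\Lm$ and has diameter at most $d_G/4$. Also $\partial G$ has length $\prec d_G$ and lies at distance $\succ d_G$ from $\Lm$.

A cluster is \emph{upper} if it meets the closed upper half-plane. It then lies in $\Im z>-1/2$, and we put $\tau_G=0$. The other clusters are \emph{lower}, and for them $\tau_G=T$.

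Assume that no cluster meets two groups. Let a point $\lm_k$ of some group lie in $G$. Let $\mu_1,\dots,\mu_s=\lm_k$ be the points of $G$ with indices at most $k$, in their order. We put
\begin{equation}\label{L}
L_kf=d(\lm_k)^{s-1/2}\,\big(e^{-i\tau_Gz}f\big)[\mu_1,\dots,\mu_s],\qquad \psi_k(t)=L_k(e^{izt}),
\end{equation}
where $L_k$ acts in $z$. Let $\Psi$ be the family of the functions $\psi_k$ from all the groups. To each group we attach the lower triangular matrices
\begin{equation}\label{V}
W_{kn}=L_k\big(e^{iaz}\om_{n-1}\big),\qquad V_{kn}=W_{kn}/W_{nn}.
\end{equation}
Here $W_{nn}=d(\lm_n)^{s-1/2}e^{i(a-\tau_G)\lm_n}\prod(\lm_n-\lm_j)\ne0$, where $G\ni\lm_n$ and the product is over $j<n$ with $\lm_j\notin G$. For instance, if $a=0$ and the clusters of the group are upper and contain one point each, then
\begin{equation}\label{Vsimple}
V_{kn}=\Big(\frac{d(\lm_k)}{d(\lm_n)}\Big)^{1/2}\prod_{j<n}\frac{\lm_k-\lm_j}{\lm_n-\lm_j}.
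\end{equation}

\subsection{Bases of elements}

\begin{theorem}\label{main}
For an arbitrary system of groups, $\E$ is a Riesz basis in $L^2(0,T)$ if and only if the following conditions hold.

(i) The spectrum satisfies (\ref{C}) for some $M$.

(ii) $\inf|\lm-\mu|/(d(\lm)+d(\mu))>0$, where $\lm$ and $\mu$ are taken from different groups.

(iii) $\Lm$ is the zero sequence of an entire function $F$ of exponential type, with indicator diagram of width $T$, such that the weight
$$w(x)=|F(x)|^2\prod_{\lm\in\Lm,\ |\lm-x|<1}|x-\lm|^{-2}$$
satisfies $(A_2)$.

(iv) The matrices $V=V^{(p)}$ and their inverses are bounded in $\ell^2$ uniformly in $p$.
\end{theorem}

In (iv) one may take any $r\le c/M$ for which no cluster meets two groups. Such $r$ exist by (ii). For one-point groups (iv) is void, and we recover Minkin's theorem.

\begin{theorem}\label{spectra}
A complex sequence is the spectrum of some system of groups for which $\E$ is a Riesz basis in $L^2(0,T)$ if and only if it satisfies (i) and (iii).
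\end{theorem}

One might hope to replace (iv) by a test on single rows and columns, or by a condition on the moduli of the entries that is stable under small perturbations. Neither is possible.

\begin{theorem}\label{signs}
There are two systems satisfying (i)--(iii), each consisting of one-point groups and of one group of $2^{m^2}$ points for every $m\ge2$, with the following properties. Let $V_m$, $\tilde V_m$ be the matrices of the large groups. As $m\to\infty$, the norms of all rows and columns of $V_m^{\pm1}$ and $\tilde V_m^{\pm1}$ tend to $1$ uniformly. The matrices of the moduli of the entries of $V_m^{\pm1}$ and of $\tilde V_m^{\pm1}$ differ by $o(1)$ in norm. The first system gives a Riesz basis in $L^2(0,T)$, and the second does not.
\end{theorem}

\subsection{Application to spectra in a strip}

In the setting of Theorem \ref{old} the criterion becomes completely geometric, apart from $(A_2)$. Put $\pi_n(z)=\prod_{j<n}(1+|z-\lm_j|)$ for each group.

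\begin{proposition}\label{strip}
Let $\Lm$ lie in a horizontal strip. Then $\E$ is a Riesz basis in $L^2(0,T)$ if and only if

(a) $\Lm$ is a finite union of separated sets, and the distances between different groups are bounded below;

(b) the cardinalities of the groups are bounded, and $\pi_n(\lm_k)\prec\pi_n(\lm_n)$ for $k>n$, uniformly over the groups;

(c) there is a function $F$ as in Theorem \ref{old}.
\end{proposition}

The inequality in (b) is a weak form of the Leja ordering used in numerical interpolation \cite{Reichel}. It is automatic for groups of bounded cardinality and diameter. Thus the proposition contains Theorem \ref{old}. It also shows that no grouping or numbering gives a Riesz basis if $\Lm$ is not a finite union of separated sets.

\medskip
\proof
Condition (a) is the same as (i) and (ii). On a horizontal line away from the strip, $|F(x+ih)|^2\asymp w(x)$ by (\ref{B}) and (\ref{vert}) below. The same estimate holds on any line after the nearby zeros are divided out. If $|F(x+ih)|^2$ satisfies $(A_2)$, it is comparable to the modulus squared of its outer function, whose values one unit off the line again form an $(A_2)$ weight. So (c) is the same as (iii).

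If $\lm_k$ is the first point of its cluster, then $|V_{k1}|\asymp1$. Hence (iv) bounds the number of clusters in a group, and with it the cardinality. For triangular matrices of bounded size with unit diagonal, (iv) means that the entries are bounded. Finally, $|W_{kn}|\prec\pi_n(\lm_k)$ by Cauchy's formula. This estimate is two-sided when $k$ is the first index $\ge n$ in its cluster, in particular for $k=n$. Since $\pi_n$ is constant on a cluster up to bounded factors, (iv) is equivalent to (b).
\qed

\section{Proofs}

\subsection{Auxiliary estimates}

Let $PW$ be the space of functions $f(z)=\int_0^Tg(t)e^{izt}dt$, $g\in L^2(0,T)$, with $\|f\|=\|g\|$. This norm is equivalent to the $L^2$-norm on any fixed horizontal line. We have $f\in H^2(\Im z>-1)$ and $e^{-iTz}f\in H^2(\Im z<1)$. For the standard facts on Hardy spaces, $(A_2)$ weights and the Cartwright class we refer to \cite{Garnett,Levin}.

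Assume (\ref{C}). Summation over dyadic annuli gives
\begin{equation}\label{tail}
\sum_{|\lm-z|\ge\rho}\frac{d(\lm)}{|\lm-z|^k}\prec\rho^{1-k},\qquad k\ge2,\ \rho\succ d(z).
\end{equation}
By Carleson's embedding theorem,
\begin{equation}\label{emb}
\sum_{G\ \rm upper}d_G\max_{\overline G}|g|^2\prec\|g\|^2_{H^2(\Im z>-1)},
\end{equation}
and the same holds for lower clusters and $H^2(\Im z<1)$. Cauchy's formula yields
\begin{equation}\label{cauchy}
|L_kf|\prec d_G^{1/2}\max_{\partial G}|e^{-i\tau_Gz}f|,\qquad\lm_k\in G.
\end{equation}
Consequently, for $f\in PW$,
\begin{equation}\label{bessel}
\sum|L_kf|^2\prec\|f\|^2,\qquad \sum_{\lm\in\Lm}\frac{|f(\lm)|^2}{\|e_\lm\|^2}\prec\|f\|^2 .
\end{equation}

For $Y\ge1$ put
$$B_\pm(z)=\prod_{\pm\Im\lm>-2Y}\eta_\lm\frac{z-\lm}{z-\lm^\pm},\qquad \lm^\pm=\Re\lm\mp i(4Y+|\Im\lm|),$$
where the unimodular constants $\eta_\lm$ ensure convergence. In $\pm\Im z>-2Y$ each factor has modulus at most $1$. In $\pm\Im z\ge-Y$ its squared modulus differs from $1$ by $\prec d(z)d(\lm)/(|z-\lm|+d(z))^2$. Hence (\ref{tail}) gives, with constants depending on $Y$,
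\begin{equation}\label{B}
|B_\pm(z)|\asymp\prod_{|\lm-z|<d(z)/2}\frac{|z-\lm|}{d(z)},\qquad\pm\Im z\ge-Y .
\end{equation}
In particular, $|B_\pm(z)|\asymp1$ if such a point $z$ lies in no cluster.

Every exponential polynomial $u$ can be written uniquely as $u=\frac1{2\pi i}\oint\hat u(z)e_z\,dz$, where $\hat u$ is rational, $\hat u(\infty)=0$, and the contour surrounds all poles. For example, $\hat e_\lm=1/(z-\lm)$.

\subsection{The Carleson condition for one group}

In this subsection and the next, $\lm_j=x_j+iy_j$, $j\le n$, are arbitrary points and $a=0$. We assume that $u_m=\f_m/\|\f_m\|$, $m\le n$, is an \Lb{} with constant $K$. Constants depend only on $K$ and $T$ unless stated otherwise. Put $\lm_j^*=x_j-i|y_j|$ and
$$v_m=\|\f_m\|\,\om_{m-1},\qquad P_m=\|\f_m\|\,\om_m,\qquad O_m(z)=\|\f_m\|\prod_{j\le m}|z-\lm_j^*|.$$

\begin{lemma}\label{carleson}
The points $\lm_j$ satisfy (\ref{C}) with $M=M(K,T)$. Moreover, there is $y_0=y_0(K,T)\ge1$ such that
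\begin{equation}\label{O}
O_m(x+iy)\succ\sqrt y\qquad\text{if }y\ge y_0\text{ and }|x-\lm_j|\ge2y\text{ for all }j\le m .
\end{equation}
\end{lemma}

\proof
Let $E$ be the span of the $u_m$. The operator $\mathcal A=-i\,d/dt$ acts in $E$ by $\mathcal A\f_m=\lm_m\f_m+\f_{m-1}$, where $\f_0=0$. Put $\Rs(z)=(z-\mathcal A)^{-1}$. For $u=\sum c_ku_k$ we have
\begin{equation}\label{res}
\hat u(z)=\sum_k\frac{c_k}{P_k(z)},\qquad
\Rs(z)u=\sum_mv_m(z)\Big(\sum_{k\ge m}\frac{c_k}{P_k(z)}\Big)u_m .
\end{equation}
Since $\f_1(0)=1$ and $\f_m(0)=0$ for $m>1$, the value of $\Rs(z)u$ at $t=0$ is $\hat u(z)$. Solving the differential equation, we get
$$\Rs(z)u=\hat u(z)e_z-i\int_0^te_z(t-s)u(s)\,ds .$$

Let $\z=x+iy$, $y\ge1/T$, and suppose that $\z$ and $\bar\z$ differ from all $\lm_j$. Then $\|e_\z\|\asymp y^{-1/2}$ and $\|e_{\bar\z}\|=e^{Ty}\|e_\z\|$, and Young's inequality gives
\begin{equation}\label{rank}
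\|\Rs(z)u-\hat u(z)e_z\|\prec y^{-1/2}\|e_z\|\,\|u\|,\qquad z=\z,\ \bar\z .
\end{equation}
We put $S(\z)=\sup_{u\in E}|\hat u(\z)|/\|u\|\asymp(\sum_m|P_m(\z)|^{-2})^{1/2}$ and
$$\sigma_j=\frac{y|y_j|}{|\z-\lm_j^*|^2},\quad b_j=(1-4\sigma_j)^{1/2}\le e^{-2\sigma_j},\quad
\sigma^\pm(\z)=\sum_{\pm y_j>0}\sigma_j,\quad\beta^\pm(\z)=\prod_{\pm y_j>0}b_j .$$
The pair $(|\z-\lm_j|,\ |\bar\z-\lm_j|)$ equals
\begin{equation}\label{dist}
(b_j,1)\,|\z-\lm_j^*|\quad\text{if }y_j\ge0,\qquad(1,b_j)\,|\z-\lm_j^*|\quad\text{if }y_j\le0 .
\end{equation}

\emph{Step 1. We have}
\begin{equation}\label{lower}
1/\beta^+(\z)\prec1+\sqrt y\,S(\z),\qquad 1/\beta^-(\z)\prec1+y\|\Rs(\bar\z)\| .
\end{equation}
Let $b(z)=\prod_{y_j>0}(z-\lm_j)/(z-\bar\lm_j)$, and define $u\in E$ by
$$\hat u(z)=\big(1/b(z)-\overline{b(\z)}\big)/(z-\bar\z).$$
Its frequencies lie in the upper half-plane, so $\|u\|^2\le\frac1{2\pi}\int_\R|\hat u|^2\le2/y$. Also $|\hat u(\z)|=(1/\beta^+-\beta^+)/(2y)$. This proves the first inequality. With (\ref{rank}) it gives $1/\beta^+(\z)\prec1+y\|\Rs(\z)\|$. This argument applies to every space of exponential polynomials invariant under $\mathcal A$. The substitution $t\mapsto T-t$ therefore gives the second inequality.

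\emph{Step 2. There are constants $A$ and $L$ such that}
\begin{equation}\label{key}
\beta^+(\z)>Le^{-Ty}\quad\Longrightarrow\quad\sum_mO_m(\z)^{-2}<2A^2/y .
\end{equation}
Suppose that the sum is at least $2A^2/y$, where $A\ge1$. Choose $l$ so that the sums over $m\le l$ and over $m\ge l$ are both at least $A^2/y$. By (\ref{dist}),
$$|P_m(\z)|\le O_m(\z),\qquad|P_m(\bar\z)|\le O_m(\z),\qquad|v_m(\bar\z)|\le|v_m(\z)|/\beta^+(\z).$$
Thus there is $u=\sum_{k\ge l}c_ku_k$ with $|c|=1$ and $|\hat u(\z)|\ge A/\sqrt y$. For $m\le l$ the coefficient of $u_m$ in $\Rs(\z)u$ is $v_m(\z)\hat u(\z)$. By (\ref{rank}), $\|\Rs(\z)u\|\prec|\hat u(\z)|/\sqrt y$. Therefore
$$\sum_{m\le l}|v_m(\z)|^2\prec\frac1y,\qquad\sum_{m\le l}|v_m(\bar\z)|^2\prec\frac1{y\,\beta^+(\z)^2}.$$
Next take $u=\sum_{k\le l}c_ku_k$ with $|c|=1$, $c_k/P_k(\bar\z)\ge0$ and $\hat u(\bar\z)\ge A/\sqrt y$. By (\ref{res}),
$$\|\Rs(\bar\z)u\|\prec\hat u(\bar\z)/(\sqrt y\,\beta^+(\z)).$$
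If $A$ is large, (\ref{rank}) gives $\|\Rs(\bar\z)u\|\ge\frac12\hat u(\bar\z)\|e_{\bar\z}\|$. Hence $\beta^+(\z)\prec e^{-Ty}$, which proves (\ref{key}).

\emph{Step 3. The upper half-plane.} Fix $x$ and $y\ge2/T$. The mean of $-\log b_j(x'+iy/2)$ over $|x'-x|\le y$ is at most an absolute constant times $\sigma_j(x+iy)$, because the logarithmic singularity is integrable. So we can choose $x'$ such that the points $\z=x'+iy$, $\z'=x'+iy/2$ and their conjugates differ from all $\lm_j$, and
$$-\log\beta^+(\z')\le C_1\sigma^+(x+iy),$$
with an absolute constant $C_1$. Note that $\sigma^\pm(\z)\asymp\sigma^\pm(x+iy)$. Below $\sigma_j,b_j,\sigma^\pm,\beta^\pm$ without an argument refer to $\z$. A direct computation shows that
\begin{equation}\label{gain}
|\z'-\lm_j^*|\le e^{-\sigma_j/2}|\z-\lm_j^*|,\qquad\text{and also}\qquad b_je^{\sigma_j/2}\le1 .
\end{equation}
Hence $|P_m(\z)|\ge\beta^+e^{\sigma^+/2}O_m(\z')$ for all $m$.

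Suppose that $C_1\sigma^+(x+iy)<Ty/2-\log L$. Then (\ref{key}) applies at $\z'$ and gives $\sqrt y\,S(\z)\prec e^{-\sigma^+/2}/\beta^+$. By (\ref{lower}),
$$1\prec\beta^++e^{-\sigma^+/2}\le2e^{-\sigma^+/2}.$$
So $\sigma^+(x+iy)\le M_1$, where $M_1$ does not depend on $x$, $y$ or $n$.

Choose $y_0$ with $Ty_0/2-\log L>C_1(M_1+1)$. Adding one point increases $\sigma^+$ by at most $1/4$. Induction on $n$ now shows that $\sigma^+(x+iy)\le M_1$ for all $y\ge y_0$.

Under the hypothesis of (\ref{O}) we have $b_j(x+iy)\ge1/3$ for $j\le m$. So, for the first $m$ points, $-\log\beta^+(x+iy)\prec M_1$. After increasing $y_0$, (\ref{O}) follows from (\ref{key}).

\emph{Step 4. The lower half-plane.} Let $y\ge y_0$. We now know that $\beta^+(\z')\succ1$. Thus (\ref{key}) gives $S(\z')\prec y^{-1/2}$, and (\ref{rank}) gives $\|\Rs(\z')\|\prec1/y$.

The matrix of $\Rs(z)$ has entries $v_m(z)/P_k(z)$, $m\le k$. Their arguments can be removed by diagonal unitary factors on the left and on the right. So $\|\Rs(z)\|$ is comparable to the norm of the matrix of their moduli. When $z$ passes from $\z'$ to $\bar\z$, the modulus of an entry is multiplied by
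$$\prod_{j=m}^k\frac{|\z'-\lm_j|}{|\bar\z-\lm_j|}\le\prod_{y_j<0}\frac{e^{-\sigma_j/2}}{b_j}=\frac{e^{-\sigma^-/2}}{\beta^-},$$
by (\ref{dist}) and (\ref{gain}). Hence $y\|\Rs(\bar\z)\|\prec e^{-\sigma^-/2}/\beta^-$. As in Step 3, (\ref{lower}) yields $\sigma^-\prec1$.

\emph{Step 5.} Multiplication by $e^{\mp t}$ turns the $\f_m$ into the divided differences for the points $\lm_j\pm i$, and changes $K$ by a factor depending on $T$. Apply the bound $\sigma^++\sigma^-\prec1$ to both shifted sequences, at a point $x+iy$ with $y\asymp\rho$. Since $|y_j+1|+|y_j-1|\ge d(\lm_j)$, we obtain (\ref{C}).
\qed

\subsection{The density of one group}

For $H\ge1$ and an interval $I$, let $\nu_H(I)$ be the number of indices $j$ with $x_j\in I$ and $|y_j|\le H$.

\begin{lemma}\label{density}
For all $H\ge1$ and $\eta>0$ there is $C=C(H,\eta,K,T)$ such that $\nu_H(I)\le\eta|I|+C$ for every interval $I$.
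\end{lemma}

\proof
Newton's formula gives $e_{\lm_k}=\sum_mv_m(\lm_k)u_m$. The $m$-th coefficient functional on $E$ has norm at most $K$. So $v_m$ agrees at all $\lm_k$ with a function of $PW$ of norm at most $K$. By Lemma \ref{carleson} and (\ref{bessel}),
\begin{equation}\label{row}
\sum_{|y_k|\le H}|v_m(\lm_k)|^2\le C_H .
\end{equation}

\emph{Step 1.} Let $A\ge1$, let $\delta>0$ be small in terms of $A$, and let $h=\delta\rho\ge\max(y_0,H)$. Call $J=[x_0-\rho,x_0+\rho]$ \emph{good} if there is no point with $|x_j-x_0|\le2\rho$ and $h<|y_j|\le\rho$. We claim that a good $J$ contains an interval $I$ with
\begin{equation}\label{hole}
|I|=Ah,\qquad\nu_H(I)\le C_H'h,
\end{equation}
where $C_H'$ does not depend on $A$, $\delta$ or $\rho$.

Let $m$ be the first index with $x_m\in J$ and $|y_m|\le h$; if there is none, the claim is trivial. Assume that $x_m\le x_0$, the other case being symmetric. Put
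$$s_0=x_m+4h,\qquad s_1=x_m+\rho/2,\qquad I=[s_0+4h,\ s_0+(A+4)h].$$
Let $\xi=\Re\lm\in I$ and $|\Im\lm|\le H$. Write $\xi=(1-\theta)s_0+\theta s_1$. Then $\theta\le3(A+4)\delta$, so we may assume that $\theta\le1/4$ and $\delta^\theta\ge1/e$. We shall prove that $|v_m(\lm)|\succ h^{-1/2}$. By (\ref{row}) this implies (\ref{hole}).

A point $\lm_j$ with $j<m$ either has $|y_j|\le h$ and $x_j\notin J$, or lies at distance at least $\rho$ from $J$. In both cases $|x-\lm_j|\ge x-x_m\ge4h$ for $x\in[s_0,s_1]$. Put
$$g(x)=\sum_{j<m}\log|x-\lm_j|,\qquad q(x)=\sum_{j<m}|x-\lm_j|^{-2}.$$
Applying (\ref{tail}) to the two kinds of points separately, we find on $[s_0,s_1]$ that
$$g''(x)+q(x)=\sum_{j<m}\frac{2y_j^2}{|x-\lm_j|^4}\prec\frac h{(x-x_m)^3}+\frac1{\rho^2}.$$
We have $g(\xi)-(1-\theta)g(s_0)-\theta g(s_1)=-\int_{s_0}^{s_1}\Gamma g''dx$. The Green function $\Gamma$ satisfies $0\le\Gamma(x)\le x-s_0$, and it equals $(1-\theta)(x-s_0)$ for $x\le\xi$. Since $q\ge q(s_0)/4$ on $[s_0,s_0+4h]$, it follows that
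$$g(\xi)\ge(1-\theta)g(s_0)+\theta g(s_1)+\tfrac32h^2q(s_0)-C .$$
By (\ref{tail}), $\sum_{j<m}h|y_j|/|x-\lm_j|^2\prec1$ on $[s_0,s_1]$. Consequently
$$\sum_{j<m}\log|\lm-\lm_j|\ge g(\xi)-C,\qquad
\sum_{j<m}\log|s_l+ih-\lm_j^*|\le g(s_l)+\tfrac12h^2q(s_l)+C$$
for $l=0,1$. Moreover $q(s_1)\le4q(s_0)$, because $|s_1-\lm_j|\ge s_1-s_0$. As $\frac12(1-\theta+4\theta)<\frac32$, the terms with $q$ can be discarded when we combine these inequalities. Using (\ref{O}), we get
$$|v_m(\lm)|\succ\Big(\frac{O_m(s_0+ih)}h\Big)^{1-\theta}\Big(\frac{O_m(s_1+ih)}\rho\Big)^\theta\succ h^{-1/2}\delta^\theta\succ h^{-1/2}.$$

\emph{Step 2.} Fix $H,K,T$, and let $\Delta$ be the infimum of those $\eta$ for which the lemma holds. It is finite by (\ref{C}). Suppose that $\Delta>0$. Choose $A$ with $C_H'/A\le\Delta/2$, and then $\delta$ as in Step 1. Let $\eta>\Delta$, let $C_\eta$ be the corresponding constant, and put $\rho_l=\delta^{-l}\rho_0$, $0\le l\le N$, where $\rho_0\ge\max(y_0,H)$.

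Consider an interval $I_0$ of length $\ell\ge10\rho_N$. By (\ref{C}), the points with $|y_j|\le\rho_N$ and ${\rm dist}(x_j,I_0)\le2\rho_N$ satisfy $\sum d(\lm_j)\prec\ell$. So for some $l$ the number of them with $\rho_{l-1}<|y_j|\le\rho_l$ is $\prec\ell/(N\delta\rho_l)$. Place $\lfloor\ell/2\rho_l\rfloor$ consecutive intervals of length $2\rho_l$ in $I_0$. Each of these points spoils at most three of the intervals. If $N$ is large in terms of $\delta$, at least half of the intervals are good.

By (\ref{hole}), $I_0$ then contains at most $\ell/\rho_0$ disjoint intervals $I$, of total length at least $\kappa\ell$ with $\kappa=A\delta/8$, on which $\nu_H(I)\le\Delta|I|/2$. The rest of $I_0$ consists of at most $2\ell/\rho_0$ intervals. Therefore
$$\nu_H(I_0)\le(\eta-\kappa\Delta/2+2C_\eta/\rho_0)\,\ell .$$
Take $\eta$ close to $\Delta$ and then $\rho_0$ large. The coefficient becomes smaller than $\Delta$, while intervals shorter than $10\rho_N$ affect only the additive constant. This contradicts the definition of $\Delta$.
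\qed

\subsection{Bases formed by clusters}

In this subsection $\Lm$ satisfies (\ref{C}), and $\Psi$ is defined by (\ref{L}).

\begin{lemma}\label{ingham}
Let $\Lm'$ be a finite part of $\Lm$ which contains, with each point, the earlier points of its cluster. Suppose that $\Lm'$ satisfies $\nu_H(I)\le D|I|+C$ for all $I$, and that $2\pi D+C_0M/H<T$, where $C_0$ is a suitable absolute constant. Then the functions $\psi_k$, $\lm_k\in\Lm'$, form an \Lb{} with a constant depending only on $M,r,H,D,C,T$.
\end{lemma}

\proof
The upper estimate is dual to (\ref{bessel}). Let $u=\sum\alpha_k\psi_k$ and $u_T(t)=u(T+t)$. Then
\begin{equation}\label{two}
\hat u(z)-e^{-izT}\hat u_T(z)=i\int_0^Tu(t)e^{-izt}dt .
\end{equation}
Form $B_\pm$ from the points $\lm_j=x_j+iy_j$ of $\Lm'$, with $Y\ge H$. We estimate $\log|B_+/B_-|$ at $x-iY$.

A point with $|y_j|\le H$ contributes at most $k(x-x_j)$, where
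$$k(s)=\frac12\log\frac{s^2+(5Y+H)^2}{s^2+9Y^2}.$$
This function is even, decreases on $s>0$, is at most $\log2$, and has integral $\pi(2Y+H)$. So these points contribute at most $\pi D(2Y+H)+C\log2$ in total.

A point with $|y_j|>H$ contributes at most an absolute constant times
$$\frac{Y(Y+|y_j|)}{(x-x_j)^2+(Y+|y_j|)^2}\le\Big(\frac YH+1\Big)\frac{Y\,d(\lm_j)}{(x-x_j)^2+(Y+|y_j|)^2}.$$
By (\ref{C}) the total for these points is at most $C_0M(Y/H+1)$.

Hence we can fix $Y$ so that $e^{-TY}|B_+/B_-|\le1/2$ on $\Im z=-Y$. By symmetry, $e^{-TY}|B_-/B_+|\le1/2$ on $\Im z=Y$.

Let $N_+$ be the norm of $B_+\hat u$ in $H^2(\Im z>-Y)$, and $N_-$ the norm of $B_-\hat u_T$ in $H^2(\Im z<Y)$. Both are finite. Multiply (\ref{two}) by $B_+$ on the line $\Im z=-Y$, and by $e^{izT}B_-$ on the line $\Im z=Y$. This gives
$$N_+\le\sqrt{2\pi}\,\|u\|+N_-/2,\qquad N_-\le\sqrt{2\pi}\,\|u\|+N_+/2 .$$
Thus $N_++N_-\prec\|u\|$.

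If $\lm_k$ lies in an upper cluster $G$, then in the notation of (\ref{L})
$$\alpha_k\,d(\lm_k)^{s-1/2}=\frac1{2\pi i}\int_{\partial G}\hat u(z)\prod_{j<s}(z-\mu_j)\,dz .$$
So $|\alpha_k|^2\prec d_G\max_{\partial G}|B_+\hat u|^2$ by (\ref{B}). For lower clusters the same holds with $B_-\hat u_T$. Now (\ref{emb}) gives $|\alpha|\prec\|u\|$.
\qed

\begin{lemma}\label{muck}
The family $\Psi$ is a Riesz basis in $L^2(0,T)$ if and only if (iii) holds.
\end{lemma}

\proof
The family $\Psi$ is a Riesz basis exactly when the bounded operator $f\mapsto(L_kf)$ is an isomorphism of $PW$ onto $\ell^2$. Call a point $\z$ \emph{free} if ${\rm dist}(\z,G)\ge r\,d(\z)$ for all clusters. Since $r\le c/M$, every segment $[x+iy,x+2iy]$ with $y\ge1$ contains a free point, and so does its mirror image.

Let $F$ be a function of the Cartwright class with zero sequence $\Lm$ and indicator diagram of width $T$. Multiplying by an exponential, we assume that its indicator equals $0$ at $\pi/2$ and $T$ at $-\pi/2$. Take $Y=1$ and put
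$$\Phi_+=F/B_+,\qquad\Phi_-=e^{-iTz}F/B_- .$$
The function $\Phi_\pm$ has no zeros in $\pm\Im z>-2$. In $\pm\Im z>-1$ it has bounded type and, by (\ref{B}), mean type zero. So it is outer there. Cartwright's factorization gives
$$\partial_y\log|\Phi_+(z)|=-T/2+\sum_\mu\Im(z-\mu)/|z-\mu|^2,$$
where $\mu$ runs over the zeros of $\Phi_+$. By (\ref{C}) this is bounded in every strip $-1\le\Im z\le y_1$. With (\ref{B}) we obtain, for every fixed $y_1$,
\begin{equation}\label{vert}
|\Phi_\pm(x\pm iy)|^2\asymp w(x)\quad(-1\le y\le y_1),\qquad
w(x)\prec\int_{-1/2}^{1/2}|F(x+iy)|^2dy .
\end{equation}

\emph{Sufficiency.} If $w$ satisfies $(A_2)$, then $\int(w+1/w)(1+x^2)^{-1}dx<\infty$ and $\int w=\infty$. In particular $F$ belongs to the Cartwright class.

Let $f\in PW$ and $L_kf=0$ for all $k$. Then $f/F$ is entire. The function $1/((z+2i)\Phi_+)$ belongs to $H^2(\Im z>-1)$. Hence $|f/F|\prec(1+|z|)/d(z)$ in the upper half-plane outside the clusters. The same is true in the lower half-plane and, by the maximum principle, in the clusters. So $f/F$ is a polynomial bounded on the imaginary axis, that is, a constant. By (\ref{vert}), $F\notin PW$, and therefore $f=0$.

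Now let $\alpha$ be a finitely supported sequence, and let $\alpha_G$ be its part belonging to $G$. Newton's formula gives a polynomial $p_G$ such that $L_k(e^{i\tau_Gz}p_G)=\alpha_k$ for $\lm_k\in G$, and $|p_G|\prec d_G^{-1/2}|\alpha_G|$ on $\partial G$. Let $q_G$ be the sum of the principal parts of $e^{i\tau_Gz}p_G/F$ in $G$. Then $f=F\sum q_G$ lies in $PW$, and $L_kf=\alpha_k$ for all $k$.

We estimate the sum over the upper clusters on the line $\ell=\{\Im z=-1\}$, where $|F|\le|\Phi_+|$. For $g\in L^2(\ell)$ with compact support put
$$g_1(\z)=\int_\ell\frac{\Phi_+(z)g(z)}{z-\z}\,dz .$$
The Hilbert transform is bounded in $L^2(1/w)$ by the Hunt--Muckenhoupt--Wheeden theorem. So $g_1/\Phi_+$ belongs to $H^2(\Im z>-1)$, with norm $\prec\|g\|_{L^2(\ell)}$. By (\ref{B}) and (\ref{emb}),
$$\Big|\int_\ell\Phi_+g\sum q_G\,dz\Big|=\frac1{2\pi}\Big|\sum\int_{\partial G}\frac{p_Gg_1}F\,d\z\Big|
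\prec\sum d_G^{1/2}|\alpha_G|\max_{\partial G}\Big|\frac{g_1}{\Phi_+}\Big|\prec|\alpha|\,\|g\|_{L^2(\ell)} .$$
The lower clusters are treated symmetrically. Thus $\|f\|\prec|\alpha|$, and the operator is onto.

\emph{Necessity.} Let $\lm_0$ be the last point of some cluster. Let $f_0\in PW$ be annihilated by all $L_k$ except the one belonging to $\lm_0$, and $f_0\ne0$. Then $F=(z-\lm_0)f_0$ vanishes on $\Lm$. It has no further zero $\mu$, since $F/(z-\mu)$ would lie in the kernel of our operator. Its indicator diagram has width $T$, since otherwise one of the functions $F(z)(e^{\pm i\eps z}-1)/z$ would lie in the kernel.

Let $\z=x+iy$, $y\ge1$, be free, and let $\mathcal P$ denote the Poisson integral. The function $f=(F-F(\z))/(z-\z)$ belongs to $PW$, and $L_kf=-F(\z)L_k(1/(z-\z))$. By (\ref{cauchy}) and (\ref{tail}), $\|f\|^2\prec|F(\z)|^2/y$. The second estimate in (\ref{vert}) now gives
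\begin{equation}\label{P1}
\mathcal Pw(\z)\prec|F(\z)|^2\le|\Phi_+(\z)|^2 .
\end{equation}
Taking $1\le y\le2$, we get $\mathcal Pw(x+i)\prec w(x)$. The reverse inequality follows from Jensen's inequality for the outer function $\Phi_+$. Hence $w(x)\asymp w(x')$ when $|x-x'|\le1$.

There is $\rho$ such that every real $x$ lies within distance $\rho$ of $\Lm$. Indeed, if ${\rm dist}(x,\Lm)>\rho$, then $f=(e^{iT(z-x)}-1)/(z-x)$ satisfies $1\asymp\|f\|^2\prec\sum|L_kf|^2\prec1/\rho$.

In each cluster meeting the strip $|\Im z|\le\rho$ choose a point $\mu_G\in\Lm$. For a finite sum $f=F\sum\gamma_G/(z-\mu_G)$, (\ref{cauchy}) and (\ref{vert}) give
$$\|f\|^2\prec\sum|\gamma_G|^2w(\Re\mu_G).$$
Since $|f(\z)|^2\prec\|f\|^2/y$, duality yields
$$\sum_G\frac y{w(\Re\mu_G)\,|\z-\mu_G|^2}\prec|F(\z)|^{-2}.$$
By the two preceding paragraphs, the left side is $\succ\mathcal P(1/w)(\z)$. With (\ref{P1}) we obtain $\mathcal Pw\cdot\mathcal P(1/w)\prec1$ at all free points with $y\ge1$. This gives $(A_2)$ for intervals of length at least $1$. On shorter intervals $w$ is constant up to a bounded factor.
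\qed

\subsection{Proof of Theorems \ref{main} and \ref{spectra}}

Apply $L_k$ to Newton's expansion of $e^{iz(t-a)}$ multiplied by $e^{iaz}$. Since $L_k$ annihilates multiples of $\om_k$, we get in each group
\begin{equation}\label{change}
\psi_k=\sum_{n\le k}W_{kn}\f_n=\sum_{n\le k}V_{kn}\,(W_{nn}\f_n).
\end{equation}

Assume (i)--(iv). By Lemma \ref{muck}, $\Psi$ is a Riesz basis. By (iv) and (\ref{change}), so is the family of the functions $W_{nn}\f_n$, and hence so is $\E$.

Conversely, let $\E$ be a Riesz basis. The substitution $t\mapsto T-t$ turns a group with $a=T$ into the group $\{-\lm_j\}$ with $a=0$. So Lemmas \ref{carleson} and \ref{density} apply to all finite initial segments of all groups, with common constants.

Let $g\in L^2(0,T)$, and let $g_p$ be its orthogonal projection onto the closed span of the $p$-th group. Then $\sum\|g_p\|^2\prec\|g\|^2$. Applying (\ref{bessel}) to each group separately, we obtain
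$$\sum_{\lm\in\Lm}\frac{|(e_\lm,g)|^2}{\|e_\lm\|^2}=\sum_p\sum_{\lm\in\Lm^{(p)}}\frac{|(e_\lm,g_p)|^2}{\|e_\lm\|^2}\prec\|g\|^2 .$$
For $g=e_{x+i\rho}$ and $g=e_{x-i\rho}$ this is condition (i) for the points in the closed upper and lower half-planes respectively.

If $|\lm-\mu|\le\eps\,d(\lm)$ with $\eps$ small, then the angle between $e_\lm$ and $e_\mu$ is $\prec\eps$. The angles between the spans of different groups are bounded below. This proves (ii).

Fix $r$ and form the clusters. Choose $H$ with $C_0M/H\le T/4$, and apply Lemma \ref{density} with $\eta=T/(4\pi)$. By Lemma \ref{ingham}, the $\psi_k$ of any finite initial segment of a group form an \Lb{} with a common constant. The same is true of the $\f_n/\|\f_n\|$. So the triangular matrices $(W_{kn}\|\f_n\|)$ and their inverses are uniformly bounded. In particular, their diagonal entries satisfy $|W_{nn}|\,\|\f_n\|\asymp1$, and (iv) follows. By (\ref{change}), $\Psi$ is a Riesz basis, and Lemma \ref{muck} gives (iii). Theorem \ref{main} is proved.

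The necessity in Theorem \ref{spectra} is contained in Theorem \ref{main}. For the sufficiency take the clusters as groups, with $a_p=\tau_G$. Then (ii) holds, and every $V$ is the identity matrix.
\qed

\subsection{Proof of Theorem \ref{signs}}

\emph{The matrices.} Let $q=m^2$, $\eps=m^{-3/2}$,
$\sigma=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ and
$Z=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. Define $X_0=1$ and
\begin{equation}\label{rec}
X_{l+1}=\begin{pmatrix}X_l&0\\ \eps X_l&\Theta_lX_l\Theta_l\end{pmatrix},\quad\text{so that}\quad
X_{l+1}^{-1}=\begin{pmatrix}X_l^{-1}&0\\-\eps\Theta_lX_l^{-1}\Theta_l&\Theta_lX_l^{-1}\Theta_l\end{pmatrix}.
\end{equation}
Here $\Theta_l=Z^{\otimes l}$ for the first system and $\Theta_l=I$ for the second. In both cases the moduli of the entries of $X_q^{\pm1}$ are the entries of $(I+\eps\sigma)^{\otimes q}$. The norms of the rows and columns therefore lie between $1$ and $(1+\eps^2)^{q/2}$, which tends to $1$.

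In the second case $X_q=(I+\eps\sigma)^{\otimes q}$, so $\|X_q\|\ge(1+\eps/2)^q\to\infty$.

In the first case induction gives
$$X_q=(I+\eps c_q)\cdots(I+\eps c_1),\qquad c_l=Z^{\otimes(q-l)}\otimes\sigma\otimes I^{\otimes(l-1)}.$$
The $c_l$ are the Jordan--Wigner matrices: $c_l^2=0$ and $c_jc_l^*+c_l^*c_j=\delta_{jl}I$. Hence a sum of $m$ of them has norm at most $\sqrt m$. A product of $m$ consecutive factors thus has norm at most $1+\eps\sqrt m+(m\eps)^2=1+2/m$. It follows that $\|X_q\|\le e^2$. The same bound holds for $X_q^{-1}=(I-\eps c_1)\cdots(I-\eps c_q)$.

\emph{The groups.} Suppose that distinct real numbers $x_1,\dots,x_{2^l}$ and weights $d_1,\dots,d_{2^l}$ have been chosen. Let $V$ be the matrix (\ref{Vsimple}) with $x_k,d_k$ in place of $\lm_k,d(\lm_k)$. Let $\om$ be the monic polynomial with zeros $x_k$, and $\theta_k$ the diagonal entries of $\Theta_l$. Put
$$x_{2^l+k}=x_k+\delta\theta_k/\om'(x_k),\qquad d_{2^l+k}=\eps^2d_k .$$
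Then $\om(x_{2^l+k})=\delta\theta_k+O(\delta^2)$. So, as $\delta\to0$, the new matrix tends to
$\left(\begin{smallmatrix}V&0\\ \eps V&\Theta_lV\Theta_l\end{smallmatrix}\right)$.
Starting from $d_1=2\eps^{-2q}$, we can therefore approximate $X_q$ as closely as we wish, with all $d_k\ge2$.

The $m$-th group consists of the points $s_m+L_mx_k+i(d_k-1)$, with $a=0$ and real $s_m$. As $L_m\to\infty$, its matrix (\ref{Vsimple}) tends to the one just constructed. We choose the parameters so that this matrix and its inverse differ from $X_q^{\pm1}$ by less than $1/m$ in the Hilbert--Schmidt norm. By increasing $L_m$ and $s_m$ we can also make all the points as far from one another as we please, without changing their heights.

\emph{Completion of the spectrum.} We take $T=2\pi$; for other $T$ the integers are replaced by multiples of $2\pi/T$. Let $\gamma$ be one of the points constructed, and $n=\lceil\Im\gamma\rceil$. Let $I_\gamma$ be the interval of length $2n+1$ centered at an integer nearest to $\Re\gamma$. Divide it into $2n$ equal parts, with midpoints $t_j$, and put
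$$Q_\gamma(z)=(z-\gamma)\prod_{j=1}^{2n}(z-t_j)\Big/\prod_{k\in I_\gamma\cap\mathbb Z}(z-k).$$
For $|\Im z|\ge1$ the midpoint rule gives, with absolute constants,
$$\log\Big|\frac{Q_\gamma(z)}{z-\gamma}\Big|=-\frac1{2n+1}\int_{I_\gamma}\log|z-t|\,dt+O(1)=-\log(n+|z-\Re\gamma|)+O(1).$$
Also $Q_\gamma(\infty)=1$. Fix positive $\eps_\gamma$ with $\sum\eps_\gamma<1/2$. Then $|Q_\gamma-1|<\eps_\gamma$ outside a disk centered at $\Re\gamma$, whose radius depends only on $\Im\gamma$ and $\eps_\gamma$ and may be taken larger than $3n$. We place the points so that these closed disks are disjoint and miss the imaginary axis.

The function $F(z)=\sin\pi z\,\prod_\gamma Q_\gamma(z)$ is then entire, of exponential type, with indicator diagram of width $2\pi$. It satisfies $|F(x-i)|\asymp1$. Its zeros are the points $\gamma$ and a separated real set, whose points we take as one-point groups. Conditions (i) and (ii) hold, and for small $r$ every cluster contains one point. Condition (iii) holds because $w\asymp1$ by (\ref{B}) and (\ref{vert}). Finally, (iv) holds for the first system and fails for the second. It remains to apply Theorem \ref{main}.
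\qed

\begin{thebibliography}{99}
\bibitem{AI} S.A.~Avdonin, S.A.~Ivanov, Exponential Riesz bases of subspaces and divided differences, St.~Petersburg Math. J. 13 (2002), 339--351; arXiv:math/0103160.
\bibitem{AM} S.~Avdonin, W.~Moran, Ingham-type inequalities and Riesz bases of divided differences, Int. J. Appl. Math. Comput. Sci. 11 (2001), 803--820.
\bibitem{BKL} C.~Baiocchi, V.~Komornik, P.~Loreti, Ingham--Beurling type theorems with weakened gap conditions, Acta Math. Hungar. 97 (2002), 55--95.
\bibitem{BNO} J.~Bruna, A.~Nicolau, K.~{\O}yma, A note on interpolation in the Hardy spaces of the unit disc, Proc. Amer. Math. Soc. 124 (1996), 1197--1204.
\bibitem{Garnett} J.B.~Garnett, Bounded Analytic Functions, Academic Press, 1981.
\bibitem{Gaunard} F.~Gaunard, Divided differences \& restriction operator on Paley--Wiener spaces $PW^p_\tau$ for $N$-Carleson sequences, arXiv:1104.2141.
\bibitem{Hartmann} A.~Hartmann, Une approche de l'interpolation libre g\'en\'eralis\'ee par la th\'eorie des op\'erateurs et caract\'erisation des traces $H^p|_\Lambda$, J. Operator Theory 35 (1996), 281--316.
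\bibitem{KNP} S.V.~Hru\v s\v c\"ev, N.K.~Nikol'skii, B.S.~Pavlov, Unconditional bases of exponentials and of reproducing kernels, Lecture Notes in Math. 864, Springer, 1981, 214--335.
\bibitem{Levin} B.Ya.~Levin, Lectures on Entire Functions, Amer. Math. Soc., 1996.
\bibitem{LS} Yu.I.~Lyubarskii, K.~Seip, Complete interpolating sequences for Paley--Wiener spaces and Muckenhoupt's $(A_p)$ condition, Rev. Mat. Iberoamericana 13 (1997), 361--376.
\bibitem{MOO} X.~Massaneda, J.~Ortega-Cerd\`a, M.~Ouna\"{\i}es, Traces of H\"ormander algebras on discrete sequences, arXiv:0803.2004.
\bibitem{Minkin} A.M.~Minkin, Reflection of exponents, and unconditional bases of exponentials, St.~Petersburg Math. J. 3 (1992), 1043--1068.
\bibitem{Pavlov} B.S.~Pavlov, Basicity of an exponential system and Muckenhoupt's condition, Soviet Math. Dokl. 20 (1979), 655--659.
\bibitem{Reichel} L.~Reichel, Newton interpolation at Leja points, BIT 30 (1990), 332--346.
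\bibitem{Ullrich} D.~Ullrich, Divided differences and systems of nonharmonic Fourier series, Proc. Amer. Math. Soc. 80 (1980), 47--57.
\bibitem{Vasyunin} V.I.~Vasyunin, Traces of bounded analytic functions on finite unions of Carleson sets, Zap. Nauchn. Sem. LOMI 126 (1983), 31--34.
\end{thebibliography}
\end{document}
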